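# Tails of log-normal sums and differences via the Dirichlet integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gulisashvili and Tankov on the left tail of a sum of correlated log-normal random variables, with the same hypothesis, constant and error term. After a shift of the mean, the tail probability equals, up to a negligible error, an explicit ratio of Gamma functions times the average of a fixed smooth function under a Dirichlet law. Stirling's formula handles the ratio, and the first two moments of that law handle the average. The same computation gives the right tail of a difference of log-normal sums, and a convexity argument gives the densities.

## 1. Introduction

Sums of correlated log-normal variables describe the value of a portfolio in the Black–Scholes model and the total interference in a wireless network. Their laws have no closed form, so tail probabilities have to be approximated. The right tail of such a sum is governed by the summands of largest variance [2]. In the left tail several summands may act together. Gulisashvili and Tankov [6, Theorem 1] showed that a quadratic program selects these summands, and they obtained a sharp asymptotic formula.

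Their proof first treats the case where every summand is selected. It applies the multidimensional Laplace method to the density, computes a Hessian determinant, and integrates the resulting expansion. An induction then adds the other summands one at a time, each by a Gaussian estimate with a tuned parameter. Both stages are carried out again for differences.

In this paper we replace all of this by one three-step lemma. The main observation is that, after a shift of the mean, the large parameter enters the leading integral only through a monomial weight on a simplex. Such a weight can be integrated exactly. No localization, Hessian determinant or induction is needed. The only asymptotic result we quote is Stirling's formula.

### Earlier work

Gao, Xu and Ye [5] found the left tail for two summands, and the left tail of the density for a restricted class of covariance matrices. The proof in [6] is the only one of the general theorem that we know. Later work includes asymptotics on the logarithmic scale [10], asymptotics of the Laplace transform [8], and simulation methods [1, 3, 4].

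Several of our ingredients have precedents.

- The quadratic program and its optimality conditions are taken from [6]. The same program governs Gaussian orthant probabilities [7].
- Our shift of the mean is, up to a constant vector, the one used for importance sampling in [6, Section 4].
- When a single summand is selected, the event that we discard in Step 3 below is estimated in [1, Lemma 2].
- Step 2 uses the mean-and-variance argument of Bernstein's proof of the Weierstrass theorem. It is familiar from the bias of Dirichlet kernel estimators [9]. Gamma laws serve as sampling distributions for the left tail of independent log-normal sums in [3].
- The passage from one positive term to several in Section 3 follows the scheme of [6].

What we add is the exact reduction to a Dirichlet average, and the change of variables that makes sums and differences two cases of one lemma. No result of the papers just listed is used in the proofs.

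### Notation and classical facts

Throughout, $Y=(Y_1,\dots,Y_n)$ is Gaussian with mean $\mu$ and positive definite covariance matrix $B$. We study
$$
X=\sum_{i=1}^n e^{Y_i},\qquad X^{(m)}=\sum_{i=1}^m e^{Y_i}-\sum_{i=m+1}^n e^{Y_i}\quad(1\le m\le n),
$$
whose densities are denoted by $f$ and $f^{(m)}$. For a set $I$ of indices, $y_I=(y_i)_{i\in I}$, and $\varphi_I$ is the density of $Y_I$. The standard basis vectors are $e^i$, the vector of ones is $\mathbf 1$, and $\mathbb E[Z;A]$ means $\mathbb E[Z\mathbf 1_A]$. Logarithms and absolute values of vectors are taken coordinatewise.

We use two classical formulas [11, Chapter XII]. The first is Stirling's formula,
$$
\Gamma(s)=\sqrt{2\pi/s}\,(s/e)^s\,\bigl(1+O(1/s)\bigr),\qquad s\to\infty .
$$
The second is Dirichlet's integral over $\Sigma_k=\{u\in(0,\infty)^k:\sum u_i\le1\}$:
$$
\int_{\Sigma_k}\prod_{i=1}^k u_i^{\alpha_i-1}\,du=\frac{\prod_i\Gamma(\alpha_i)}{\Gamma(\alpha+1)},\qquad \alpha_i>0,\quad \alpha=\sum_i\alpha_i .
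$$
The normalized integrand is the density of the Dirichlet law with parameters $(\alpha_1,\dots,\alpha_k;1)$. If $D$ has this law, then $D_i$ is $\mathrm{Beta}(\alpha_i,\alpha+1-\alpha_i)$, so
$$
\mathbb E D_i=\frac{\alpha_i}{\alpha+1},\qquad \operatorname{Var}D_i\le\frac1{\alpha+2}. \tag{1}
$$

### Plan of the paper

Section 2 treats the left tail of $X$. The main theorem is stated in Section 2.1 and proved in Section 2.2. Section 3, which is not needed for the main theorem, derives the right tail of $X^{(m)}$ from the same lemma.

## 2. The left tail of a log-normal sum

### 2.1. Left tail. Results and discussion

Let $\bar w$ be the unique minimizer of $w^\top Bw$ on $\{w\ge0:\sum w_i=1\}$. Put
$$
\sigma^2=\bar w^\top B\bar w,\qquad \bar I=\{i:\bar w_i\ne0\},\qquad \bar n=|\bar I| .
$$
Let $\bar B$ be the covariance matrix of $Y_{\bar I}$ and let $(\bar a_{ij})_{i,j\in\bar I}$ be its inverse. Write $\bar A_i=\sum_j\bar a_{ij}$ and $\bar A=\sum_i\bar A_i$. The hypothesis of [6] is the following.

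> $(\mathcal A)$ $\quad(e^i-\bar w)^\top B\bar w\neq0$ for every $i\notin\bar I$.

Moving $\bar w$ toward $e^i$ cannot decrease the quadratic form, so $(B\bar w)_i\ge\sigma^2$ for all $i$. The average of the numbers $(B\bar w)_i$ with weights $\bar w_i$ is $\sigma^2$. Hence, under $(\mathcal A)$,
$$
(B\bar w)_i=\sigma^2\quad(i\in\bar I),\qquad (B\bar w)_i>\sigma^2\quad(i\notin\bar I). \tag{2}
$$
The equalities read $\bar B\bar w_{\bar I}=\sigma^2\mathbf 1$, and therefore
$$
\bar A=1/\sigma^2,\qquad \bar w_i=\bar A_i/\bar A\quad(i\in\bar I). \tag{3}
$$
With all indices running over $\bar I$, set
$$
\ell_i=\log\frac{\bar A}{|\bar A_i|}+\mu_i,\qquad \beta=\sum_i\bar A_i\ell_i,\qquad
C=\sqrt{\frac{\bar A}{2\pi\det\bar B\,\prod_i|\bar A_i|}}\;\exp\Bigl\{-\frac12\sum_{i,j}\bar a_{ij}\ell_i\ell_j\Bigr\}. \tag{4}
$$
Here every $\bar A_i$ is positive. The absolute values will matter only in Section 3.

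**Theorem 1** ([6, Theorem 1]). *Under $(\mathcal A)$, as $x\to0$,*
$$
\mathbb P[X\le x]=\frac{C}{\bar A}\Bigl(\log\frac1x\Bigr)^{-(1+\bar n)/2}x^{\beta}\exp\Bigl\{-\frac{\bar A}2\log^2\frac1x\Bigr\}\Bigl(1+O\Bigl(\frac1{\log(1/x)}\Bigr)\Bigr).
$$

**Corollary 1** ([6, Corollary 2]). *Under $(\mathcal A)$, as $x\to0$,*
$$
f(x)=C\Bigl(\log\frac1x\Bigr)^{(1-\bar n)/2}x^{\beta-1}\exp\Bigl\{-\frac{\bar A}2\log^2\frac1x\Bigr\}\Bigl(1+O\Bigl(\frac1{\log(1/x)}\Bigr)\Bigr).
$$

**Example: independent standard summands.** Let $\mu=0$ and let $B$ be the identity. The substitution $y_i=\log u_i-t$ gives the exact formula
$$
\mathbb P[X\le e^{-t}]=\frac{e^{-nt^2/2}}{(2\pi)^{n/2}}\,\frac{\Gamma(t)^n}{\Gamma(nt+1)}\;\mathbb E\exp\Bigl\{-\frac12\sum_i\log^2D_i\Bigr\},\qquad t>0,
$$
where $D$ is Dirichlet with parameters $(t,\dots,t;1)$. As $t\to\infty$, $D$ concentrates at $(1/n,\dots,1/n)$, and the asymptotics can be read off. The general proof follows this pattern.

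### 2.2. Left tail. Proofs

Theorem 1 is the case $c=\mathbf 1$ of the following lemma. Allowing other vectors $c$ adds nothing to the proof and will give us the differences.

**Lemma 1.** *Let $v\in[0,\infty)^n$ be nonzero, with support $I$ of size $k$. Let $c\in\mathbb R^n$ be such that $\lambda=Bv-c$ satisfies $\lambda_i=0$ for $i\in I$ and $\lambda_i>0$ for $i\notin I$. Put $a=\sum v_i$ and $z=v_I/a$. Then, as $t\to\infty$,*
$$
\begin{aligned}
\mathbb P\Bigl[\sum_{i=1}^n e^{Y_i+tc_i}\le1\Bigr]
={}&\frac{(2\pi)^{(k-1)/2}\,\varphi_I(\log z)}{\sqrt{a\prod_{i\in I}v_i}}\;t^{-(k+1)/2}\\
&\times\exp\Bigl\{t\sum_{i\in I}v_i(\log z_i-\mu_i)-\frac{t^2}2v^\top Bv\Bigr\}\bigl(1+O(1/t)\bigr),
\end{aligned}
$$
*uniformly for $\mu$ in bounded sets.*

**Proof.** *Step 1: shifting the mean.* The law of $Y+tBv$ has density $\exp\{tv^\top(y-\mu)-t^2v^\top Bv/2\}$ with respect to the law of $Y$. Since $Y+tc=(Y+tBv)-t\lambda$, the probability in the lemma equals
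$$
\exp\Bigl\{-tv^\top\mu-\frac{t^2}2v^\top Bv\Bigr\}\;\mathbb E\bigl[e^{tv^\top Y};\,S+R\le1\bigr], \tag{5}
$$
where
$$
S=\sum_{i\in I}e^{Y_i},\qquad R=\sum_{j\notin I}e^{Y_j-t\lambda_j}.
$$

*Step 2: the expectation without $R$.* Let $g(u)=\varphi_I(\log u)$ for $u\in(0,\infty)^I$. The vector $(e^{Y_i})_{i\in I}$ has density $g(u)/\prod u_i$. This density and all derivatives of $g$ of order at most two are bounded. Indeed, in the variable $y=\log u$, each is the Gaussian density $\varphi_I(y)$ times a function of at most exponential growth.

By Dirichlet's integral,
$$
\mathbb E\bigl[e^{tv^\top Y};\,S\le1\bigr]=\int_{\Sigma_k}g(u)\prod_{i\in I}u_i^{tv_i-1}\,du=\frac{\prod_{i\in I}\Gamma(tv_i)}{\Gamma(ta+1)}\;\mathbb E\,g(D),
$$
where $D$ is Dirichlet with parameters $(tv_I;1)$. By (1), both $\mathbb ED-z$ and $\mathbb E\|D-z\|^2$ are $O(1/t)$. Taylor's formula gives
$$
\mathbb E\,g(D)=g(z)+\nabla g(z)^\top(\mathbb ED-z)+O\bigl(\mathbb E\|D-z\|^2\bigr)=g(z)+O(1/t).
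$$
Put $Q=\prod_{i\in I}z_i^{tv_i}$. Applying Stirling's formula to each $\Gamma(tv_i)$ and to $\Gamma(ta+1)=ta\,\Gamma(ta)$, we obtain
$$
\mathbb E\bigl[e^{tv^\top Y};\,S\le1\bigr]=\frac{(2\pi)^{(k-1)/2}g(z)}{\sqrt{a\prod_{i\in I}v_i}}\;t^{-(k+1)/2}\,Q\,\bigl(1+O(1/t)\bigr). \tag{6}
$$

*Step 3: $R$ is negligible.* If $k=n$, then $R=0$. Otherwise put $\varepsilon=\exp\{-\frac t2\min_{j\notin I}\lambda_j\}$, so that $\mathbb ER=O(\varepsilon^2)$. The weighted arithmetic–geometric mean inequality gives $\prod_{i\in I}(e^{Y_i}/z_i)^{z_i}\le S$. Raising this to the power $ta$ shows that $e^{tv^\top Y}\le Q$ on $\{S\le1\}$. Hence
$$
\mathbb E\bigl[e^{tv^\top Y};\,S\le1<S+R\bigr]\le Q\,\bigl(\mathbb P[R>\varepsilon]+\mathbb P[1-\varepsilon<S\le1]\bigr)=O(\varepsilon Q).
$$
The first probability is $O(\varepsilon)$ by Markov's inequality. The second is $O(\varepsilon)$ because $(e^{Y_i})_{i\in I}$ has a bounded density and $\Sigma_k\setminus(1-\varepsilon)\Sigma_k$ has volume at most $\varepsilon$.

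Since $\varepsilon$ is exponentially small in $t$, formula (6) remains true with $S+R$ in place of $S$. Inserting it in (5) gives the result. When $\mu$ ranges over a bounded set, all the bounds above are uniform and $g(z)$ stays away from zero. ∎

**Proof of Theorem 1.** Take $v=\bar w/\sigma^2$, $c=\mathbf 1$ and $t=\log(1/x)$. The event in Lemma 1 is then $\{X\le x\}$, and the hypothesis of the lemma is (2). By (3),
$$
I=\bar I,\qquad v_i=\bar A_i\ \ (i\in\bar I),\qquad a=v^\top Bv=\bar A,\qquad z=\bar w_{\bar I}.
$$
Also $\log|\bar w_i|-\mu_i=-\ell_i$. So the term linear in $t$ contributes $e^{-t\beta}=x^\beta$, and the constant is
$$
\frac{(2\pi)^{(\bar n-1)/2}\,\varphi_{\bar I}(\log|\bar w_{\bar I}|)}{\sqrt{\bar A\prod_i|\bar A_i|}}=\frac C{\bar A}. \tag{7}
$$
This is the formula of the theorem. ∎

To pass to densities, we use the convexity of the logarithm of a Laplace transform.

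**Lemma 2.** *Let $K\subset\mathbb R^n$ be a Borel set of positive measure, let $c\in\mathbb R^n$, and put $F(t)=\mathbb P[Y+tc\in K]$. Then $F$ is smooth. If $\log F(t+1)-\log F(t)=-qt+O(1)$ as $t\to\infty$ for some constant $q$, then $F'(t)=(-qt+O(1))F(t)$.*

**Proof.** Let $\kappa=c^\top B^{-1}c$. Shifting the mean as in Step 1, we have
$$
h(t):=\log F(t)+\frac{\kappa t^2}2=\log\mathbb E\bigl[e^{tc^\top B^{-1}(Y-\mu)};\,Y\in K\bigr].
$$
The right side is smooth, and it is convex by Hölder's inequality. So $h'(t)$ lies between $h(t)-h(t-1)$ and $h(t+1)-h(t)$. Both equal $(\kappa-q)t+O(1)$. Subtracting $\kappa t$ gives the claim. ∎

**Proof of Corollary 1.** By Theorem 1, Lemma 2 applies to $F(t)=\mathbb P[X\le e^{-t}]$, with $c=\mathbf 1$ and $q=\bar A$. For $x=e^{-t}$ we get
$$
xf(x)=-F'(t)=\bar A\,t\,\mathbb P[X\le x]\,\bigl(1+O(1/t)\bigr).\qquad∎
$$

## 3. The right tail of a log-normal difference

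### 3.1. Right tail. Results and discussion

For $1\le p\le m$, let
$$
X_p^{(1)}=e^{Y_p}-\sum_{j>m}e^{Y_j}.
$$
Let $\bar w^{(p)}$ be the unique minimizer of $w^\top Bw$ on
$$
\Delta^p=\Bigl\{w\in\mathbb R^n:\ w_i=0\ \ (i\le m,\ i\ne p),\quad w_j\le0\ \ (j>m),\quad \sum_iw_i=1\Bigr\}.
$$
Every $w\in\Delta^p$ has $w_p\ge1$. Define $\bar I^{(p)}$, $\bar n^{(p)}$, $\bar A^{(p)}$, $\beta^{(p)}$ and $C^{(p)}$ as in Section 2.1, with $\bar w^{(p)}$ in place of $\bar w$. We shall see that (3) still holds, so (4) makes sense. The hypothesis of [6] is now the following.

> $(\mathcal A_1^p)$ $\quad(e^j-\bar w^{(p)})^\top B\bar w^{(p)}\ne0$ for every $j>m$ outside $\bar I^{(p)}$.

Put
$$
\delta_{1,p}=\frac{C^{(p)}}{\bar A^{(p)}},\qquad\delta_{2,p}=-\frac{1+\bar n^{(p)}}2,\qquad\delta_{3,p}=\beta^{(p)},\qquad\delta_{4,p}=\frac1{\bar A^{(p)}},
$$
$$
G_p(x)=\delta_{1,p}(\log x)^{\delta_{2,p}}x^{\delta_{3,p}}\exp\Bigl\{-\frac{\log^2x}{2\delta_{4,p}}\Bigr\}.
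$$
Let $(\delta_4,\delta_3,\delta_2)$ be the lexicographically largest of the triples $(\delta_{4,p},\delta_{3,p},\delta_{2,p})$. Let $\delta_1$ be the sum of $\delta_{1,p}$ over the indices $p$ that attain it.

**Theorem 2** ([6, Theorem 2]). *Assume $(\mathcal A_1^p)$ for $p=1,\dots,m$. Then, as $x\to\infty$,*
$$
\mathbb P[X^{(m)}\ge x]=\Bigl(\sum_{p=1}^mG_p(x)\Bigr)\Bigl(1+O\Bigl(\frac1{\log x}\Bigr)\Bigr). \tag{8}
$$
*In particular,*
$$
\mathbb P[X^{(m)}\ge x]=\delta_1(\log x)^{\delta_2}x^{\delta_3}\exp\Bigl\{-\frac{\log^2x}{2\delta_4}\Bigr\}\bigl(1+O((\log x)^{-1/2})\bigr). \tag{9}
$$

**Corollary 2** ([6, Corollary 5]). *Under the same assumptions, as $x\to\infty$,*
$$
f^{(m)}(x)=\frac{\delta_1}{\delta_4}(\log x)^{\delta_2+1}x^{\delta_3-1}\exp\Bigl\{-\frac{\log^2x}{2\delta_4}\Bigr\}\bigl(1+O((\log x)^{-1/2})\bigr).
$$

### 3.2. Right tail. Proofs

In this subsection $t=\log x$. We begin with a single positive term, which is Theorem 3 of [6]. Division by $e^{Y_p}$ turns its right tail into the left tail of a sum.

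**Lemma 3.** *Under $(\mathcal A_1^p)$, we have $\mathbb P[X_p^{(1)}\ge x]=G_p(x)(1+O(1/t))$ as $x\to\infty$, uniformly for $\mu$ in bounded sets.*

**Proof.** We drop the superscript $(p)$ and write $\sigma^2=\bar w^\top B\bar w$. The point $\bar w+s(e^i-\bar w)$ lies in $\Delta^p$ for small $s$ of either sign if $i\in\bar I$. It lies in $\Delta^p$ for small $s<0$ if $i>m$ and $i\notin\bar I$. Minimality and $(\mathcal A_1^p)$ therefore give
$$
(B\bar w)_i=\sigma^2\quad(i\in\bar I),\qquad(B\bar w)_j<\sigma^2\quad(j>m,\ j\notin\bar I). \tag{10}
$$
As before, (3) follows, and $p\in\bar I$.

On the coordinates $p,m+1,\dots,n$, define a linear map $y\mapsto y'$ by $y'_p=-y_p$ and $y'_j=y_j-y_p$ for $j>m$. This map and its restriction to the coordinates in $\bar I$ have determinant $-1$. So $Y'$ is Gaussian with mean $\mu'$ and a positive definite covariance matrix $B'$. Moreover,
$$
\{X_p^{(1)}\ge x\}=\Bigl\{e^{Y'_p+t}+\sum_{j>m}e^{Y'_j}\le1\Bigr\}.
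$$

We apply Lemma 1 to $Y'$ with $c=e^p$, $v_p=1/\sigma^2$ and $v_j=|\bar w_j|/\sigma^2$ for $j>m$. The support of $v$ is $\bar I$. Since $\sum\bar w_i=1$,
$$
v^\top y'=-\bar w^\top y/\sigma^2\qquad\text{for all }y. \tag{11}
$$
Taking covariances of $v^\top Y'$ with the coordinates of $Y'$ gives $(B'v)_p=1$ and $(B'v)_j=1-(B\bar w)_j/\sigma^2$ for $j>m$. By (10), the hypothesis of Lemma 1 holds.

It remains to identify the constants. By (11), $v^\top B'v=\bar A$. Next, $a=\bar w_p/\sigma^2=\bar A_p$, so $a\prod_{\bar I}v_i=\bar A\prod_{\bar I}|\bar A_i|$. Finally, $z_p=1/\bar w_p$ and $z_j=|\bar w_j|/\bar w_p$ for $j\in\bar I\setminus\{p\}$, which says that $\log z=(\log|\bar w_{\bar I}|)'$. Hence the density of $Y'_{\bar I}$ at $\log z$ is $\varphi_{\bar I}(\log|\bar w_{\bar I}|)$, and by (11)
$$
\sum_{i\in\bar I}v_i(\log z_i-\mu'_i)=-\sum_{i\in\bar I}\bar A_i(\log|\bar w_i|-\mu_i)=\beta .
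$$
By (7), the leading term in Lemma 1 is $G_p(x)$. ∎

**Proof of Theorem 2.** For $p\le m$, put $U_p=e^{Y_p}/(x+\sum_{j>m}e^{Y_j})$, so that $\{X^{(m)}\ge x\}=\{\sum_pU_p\ge1\}$. Let $\eta=t^{-2}$, and let $N$ be the event that at least two of the $U_p$ are $\ge\eta/m$. Outside $N$, at most one $U_p$ is $\ge1$, and $\sum_p U_p\ge1$ forces $\max_pU_p\ge1-\eta$. Thus
$$
\sum_p\mathbb P[U_p\ge1]-m\,\mathbb P[N]\le\mathbb P[X^{(m)}\ge x]\le\sum_p\mathbb P[U_p\ge1-\eta]+\mathbb P[N]. \tag{12}
$$

Lemma 3 gives $\mathbb P[U_p\ge1]=G_p(x)(1+O(1/t))$. Lowering the threshold to $1-\eta$ amounts to increasing $\mu_p$ by $-\log(1-\eta)=O(t^{-2})$. This changes $C^{(p)}$ and $\beta^{(p)}$ by $O(t^{-2})$, and hence $G_p(x)$ by a factor $1+O(1/t)$. By the uniformity in Lemma 3, both sums in (12) equal $(1+O(1/t))\sum_pG_p(x)$.

We now bound $\mathbb P[N]$. If $U_p\ge\eta/m$, then $Y_p\ge t+\log(\eta/m)$, and $Y_p-Y_j\ge\log(\eta/m)$ for all $j>m$. Therefore
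$$
(\bar w^{(p)})^\top Y=Y_p+\sum_{j>m}|\bar w^{(p)}_j|\,(Y_p-Y_j)\ge t-O(\log t).
$$
If also $U_q\ge\eta/m$ for some $q\ne p$, then $w^\top Y\ge t-O(\log t)$ for the midpoint $w=(\bar w^{(p)}+\bar w^{(q)})/2$. The two vectors differ in coordinate $p$, so strict convexity gives
$$
0<w^\top Bw<\tfrac12(\delta_{4,p}+\delta_{4,q})\le\delta_4 .
$$
The Gaussian tail bound, summed over the pairs $p\ne q$, yields $\mathbb P[N]=O(e^{-t^2/(2\delta)})$ for some $0<\delta<\delta_4$. This is negligible in (12), and (8) follows.

Each $\delta_{2,p}$ is a multiple of $1/2$. So a term $G_p$ whose triple is not the largest has relative size $O(t^{-1/2})$, which gives (9). ∎

**Proof of Corollary 2.** By (9), Lemma 2 applies to $F(t)=\mathbb P[X^{(m)}\ge e^t]$, with $c=-\mathbf 1$ and $q=1/\delta_4$. Hence
$$
xf^{(m)}(x)=-F'(t)=\frac{t}{\delta_4}\,\mathbb P[X^{(m)}\ge x]\,\bigl(1+O(1/t)\bigr).\qquad∎
$$
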